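# A short proof of the capacity theorem for quantum broadcast channels with conferencing decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereg, Deppe and Boche determined the classical capacity region of a quantum broadcast channel with degraded message sets and a conference link between the receivers. We give a short, self-contained proof. Each receiver performs one square-root measurement of unmodified states. The error analysis is a three-term telescoping sum for a fractional power of the sum of the codeword states. The only matrix inequalities quoted for it are Hölder's inequality and the operator monotonicity of $t^s$.

## 1. The theorem

Hilbert spaces are finite-dimensional, random variables take finitely many values, and logarithms are natural.

Let $\mathcal N:A\to BC$ be a quantum channel from Alice to Bob and Charlie, with marginals $\mathcal N_B$ and $\mathcal N_C$. Bob can send classical information to Charlie at rate $c\ge0$. An $(n,M_0,M_1)$ *code* consists of:

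- states $\theta_{ab}$ on $A^n$, for each common message $a\in[M_0]$ and private message $b\in[M_1]$;
- a POVM $\{\Lambda_{abg}\}$ on $B^n$, where the conference message $g$ takes $L\le e^{nc}$ values;
- for each $g$, a POVM $\{\Gamma_{a|g}\}_a$ on $C^n$.

Its error on the pair $(a,b)$ is
$$1-\sum_g\operatorname{Tr}\big[(\Lambda_{abg}\otimes\Gamma_{a|g})\,\mathcal N^{\otimes n}(\theta_{ab})\big].$$
A pair $R_0,R_1\ge0$ is *achievable* if, for all $\varepsilon,\delta>0$ and all large $n$, some code has $M_i\ge e^{n(R_i-\delta)}$ and error at most $\varepsilon$ on **every** message pair. The capacity region $\mathcal C(\mathcal N,c)$ is the set of achievable pairs. It is closed.

An *ensemble* is a random pair $(U,X)$ together with input states $\theta_{ux}$ on $A$. Sending $\theta_{UX}$ through $\mathcal N$ defines a state of $UXBC$. Let $\mathcal R(\mathcal N,c)$ be the set of pairs $R_0,R_1\ge 0$ such that, for some ensemble,
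$$R_0\le I(U;C)+c,\qquad R_1\le I(X;B|U),\qquad R_0+R_1\le I(UX;B).\tag{1}$$

Following [1], call $\mathcal N$ *Hadamard* if Bob's output is classical and $\mathcal N_C=\mathcal P\circ\mathcal N_B$ for some channel $\mathcal P$.

**Theorem** ([1, Theorem 2]). *For every $\mathcal N$ and $c$,*
$$\mathcal C(\mathcal N,c)=\overline{\bigcup_{k\ge1}\tfrac1k\,\mathcal R(\mathcal N^{\otimes k},kc)}.\tag{2}$$
*If $\mathcal N$ is Hadamard, then $\mathcal C(\mathcal N,c)=\mathcal R(\mathcal N,c)$.*

The normalization by $k$ and the slack $\delta$ are implicit in the statement in [1] and appear in its proof. That paper also gives bounds for the transmission of quantum messages, which are separate results and are not treated here.

## 2. Earlier proofs and what is new

The code is the classical one: superposition coding [2], with binning for the conference link [3]. The quantum difficulty lies in Bob's decoder. He must reject wrong codewords both inside and outside the transmitted "cloud", and the natural tests for the two kinds of error do not commute. The known approaches are as follows.

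- **Successive decoding.** Yard, Hayden and Devetak [4] treat $c=0$ using types, the Holevo–Schumacher–Westmoreland theorem and the gentle measurement lemma. The proof in [1] uses typical projectors, three applications of the quantum packing lemma, and gentle measurement.
- **Other decoder constructions.** Savov and Wilde [5] decode simultaneously, using typical projectors and the Hayashi–Nagaoka inequality. Hayashi and Cai [6] construct universal superposition codes using Schur duality. Sen [7] combines noncommuting tests by tilting subspaces in an enlarged space. Wilde [8] recently streamlined that method for multiple-access channels.
- **Cheng's bound.** For one layer of codewords, Cheng [9] has a very short analysis of the square-root measurement. The shortest route to the theorem that I can assemble from the literature inserts it into successive decoding. This route needs Cheng's trace inequality, a quantum Stein or Chernoff bound, gentle measurement, and a reduction of (1) to the case $R_0\le I(U;B)$.

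The new step is the telescoping identity (4), together with the one-shot bound it gives (Proposition 3). I have not found either in the literature. They show that the ordinary square-root measurement rejects both kinds of wrong codeword at once, so there are no tests to combine.

The proof uses no typicality, packing lemma, hypothesis testing, gentle measurement or reduction of the rate region, and it quotes no coding theorem. The error bound has three terms, one for each inequality in (1), and the maximal error decays exponentially. The expurgation and the converse are standard and are included in full.

Apart from scalar convexity and calculus, achievability uses two textbook facts [10]. For $T\ge0$, write $\|T\|_r=(\operatorname{Tr}T^r)^{1/r}$.

- **Löwner–Heinz.** If $0\le Q\le S$ and $0<s\le1$, then $Q^s\le S^s$.
- **Hölder.** If $T,D\ge0$ and $0<s<1$, then $\operatorname{Tr}TD\le\|T\|_{1/(1-s)}\|D\|_{1/s}$.

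The converse uses Fano's inequality and the standard properties of entropy, namely the chain rule and data processing.

## 3. A one-shot bound

Fix $0<s\le\frac12$. The *square-root measurement* of a list of states $\omega_j$ is
$$\Lambda_j=S^{-1/2}\omega_jS^{-1/2},\qquad S=\sum_j\omega_j .$$
The inverse is taken on the support of $S$, and the projector onto $\ker S$ is added to any one outcome.

The next two lemmas are known, and we prove both. The first compares two Rényi divergences, in the spirit of Beigi and Gohari [11], using the Nussbaum–Szkoła distribution [12]. The second is a form of McCarthy's inequality [13].

**Lemma 1.** *For each $j$,*
$$1-\operatorname{Tr}\omega_j\Lambda_j\le\frac1s\big(\operatorname{Tr}\omega_j^{1-s}S^s-1\big).$$

*Proof.* Work on the support of $S$ and put $\omega=\omega_j$. Let $(\lambda_k,e_k)$ and $(\mu_l,f_l)$ be the eigenvalues and orthonormal eigenvectors of $\omega$ and $S$. Let $Z$ equal $\mu_l/\lambda_k$ with probability $\lambda_k|\langle e_k,f_l\rangle|^2$. Then $\mathbb EZ^t=\operatorname{Tr}\omega^{1-t}S^t$ for $t<1$.

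Put $W=\omega^{1/2}S^{-1/2}\omega^{1/2}$. By Cauchy–Schwarz and then Jensen,
$$\operatorname{Tr}\omega\Lambda_j=\operatorname{Tr}W^2\ge(\operatorname{Tr}\omega^{1/2}W)^2=(\mathbb EZ^{-1/2})^2\ge e^{-\mathbb E\ln Z}\ge1-\mathbb E\ln Z .$$
Finally, $\ln Z\le(Z^s-1)/s$. ∎

**Lemma 2.** *If $P,Q\ge0$, then $D=(P+Q)^s-Q^s$ satisfies $D\ge0$ and $\|D\|_{1/s}\le(\operatorname{Tr}P)^s$.*

*Proof.* Positivity is Löwner–Heinz. Put $r=1/s\ge2$ and $T=(P+Q)^s$. If $0\le F\le T$ and $v$ is a unit vector, scalar Jensen gives
$$\langle v,T^{r-1}v\rangle\ge\langle v,Tv\rangle^{r-1}\ge\langle v,Fv\rangle^{r-1}.$$
Computing traces in an eigenbasis of $F$ gives $\operatorname{Tr}F^r\le\operatorname{Tr}FT^{r-1}$. Add the cases $F=D$ and $F=Q^s$ to get
$$\operatorname{Tr}D^r+\operatorname{Tr}Q\le\operatorname{Tr}T^r=\operatorname{Tr}P+\operatorname{Tr}Q.\qquad∎$$

For a random state $\rho$ and a random variable $U$, define
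$$q_s(\rho)=\big\|\mathbb E[\rho^{1-s}]\big\|_{1/(1-s)},\qquad q_s(\rho|U)=\mathbb E\,\big\|\mathbb E[\rho^{1-s}\mid U]\big\|_{1/(1-s)}.$$
The first is a reparametrization of the quantum Gallager function (see [14]).

A *random superposition codebook* for $(U,X)$ is drawn as follows. Take independent copies $U_a$ of $U$, for $a\in[N_0]$. Given these, take independent $X_{ab}$, for $a\in[N_0]$ and $b\in[N_1]$, where $X_{ab}$ has the law of $X$ given $U=U_a$.

**Proposition 3.** *Let $\rho_{ux}$ be states, and put $\rho=\rho_{UX}$ and $\omega_{ab}=\rho_{U_aX_{ab}}$. The square-root measurement of the states $\omega_{ab}$ satisfies, for every $(a,b)$,*
$$\mathbb E\big[1-\operatorname{Tr}\omega_{ab}\Lambda_{ab}\big]\le\frac1s\Big[(N_1-1)^s\,q_s(\rho|U)+\big((N_0-1)N_1\big)^s\,q_s(\rho)\Big].\tag{3}$$

*Proof.* Split the sum of all codeword states as $S=\omega+P+Q$, where
$$\omega=\omega_{ab},\qquad P=\sum_{b'\ne b}\omega_{ab'},\qquad Q=\sum_{a'\ne a}\sum_{b'}\omega_{a'b'} .$$
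Now telescope:
$$S^s=\underbrace{S^s-(P+Q)^s}_{D_0}+\underbrace{(P+Q)^s-Q^s}_{D_1}+\underbrace{Q^s}_{D_2}.\tag{4}$$
By Lemma 2, for every codebook the $D_i$ are positive semidefinite, with
$$\|D_0\|_{1/s}\le1,\qquad\|D_1\|_{1/s}\le(N_1-1)^s,\qquad\|D_2\|_{1/s}\le\big((N_0-1)N_1\big)^s.$$
Apply Hölder's inequality to each term.

- Since $\|\omega^{1-s}\|_{1/(1-s)}=1$, we have $\operatorname{Tr}\omega^{1-s}D_0\le1$.
- Given $U_a$, the state $\omega$ is independent of $(P,Q)$, and hence of $D_1$. Therefore
$$\mathbb E\operatorname{Tr}\omega^{1-s}D_1=\mathbb E\operatorname{Tr}\big(\mathbb E[\omega^{1-s}\mid U_a]\,D_1\big)\le(N_1-1)^s\,q_s(\rho|U).$$
- The state $\omega$ is independent of $D_2$. Therefore
$$\mathbb E\operatorname{Tr}\omega^{1-s}D_2=\mathbb E\operatorname{Tr}\big(\mathbb E[\omega^{1-s}]\,D_2\big)\le\big((N_0-1)N_1\big)^s\,q_s(\rho).$$

Add the three bounds and apply Lemma 1. ∎

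We need two properties of $q_s$. First, Schatten norms are multiplicative under tensor products. So replacing $(\rho,U)$ by $n$ independent copies, with the states tensored, raises both $q_s(\rho)$ and $q_s(\rho|U)$ to the $n$th power.

Second, as $s\to0$,
$$q_s(\rho)=1-s\big[H(\mathbb E\rho)-\mathbb EH(\rho)\big]+O(s^2).\tag{5}$$
To see this, put $f(\alpha,\beta)=\operatorname{Tr}\big[(\mathbb E[\rho^\alpha])^\beta\big]$. The support of $\mathbb E[\rho^\alpha]$ is the same for all $\alpha>0$, so $f$ is smooth near $(1,1)$. At that point $f=1$, $\partial_\alpha f=-\mathbb EH(\rho)$ and $\partial_\beta f=-H(\mathbb E\rho)$. Since $q_s(\rho)=f\big(1-s,\frac1{1-s}\big)^{1-s}$, (5) follows.

## 4. Achievability

Fix an ensemble, a pair $(R_0,R_1)$ satisfying (1), and $\delta>0$. Put
$$\rho_{ux}=\mathcal N_B(\theta_{ux}),\qquad\sigma_u=\mathbb E[\mathcal N_C(\theta_{UX})\mid U=u],$$
and write $\rho=\rho_{UX}$ and $\sigma=\sigma_U$. A state indexed by a sequence denotes the corresponding tensor product. Set
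$$M_i=\lceil e^{n(R_i-\delta)}\rceil,\qquad N_i=2M_i-1,\qquad L=\lfloor e^{nc}\rfloor .$$

**The code.** Draw a superposition codebook $(U^n_a,X^n_{ab})$ of size $N_0\times N_1$ for $n$ independent copies of $(U,X)$.

- Alice sends $\theta_{U_a^nX_{ab}^n}$.
- Bob applies the square-root measurement $\Lambda$ of all the states $\rho_{U_a^nX_{ab}^n}$. On outcome $(\hat a,\hat b)$, he sends $g=\hat a\bmod L$.
- Charlie applies the square-root measurement $\Gamma_{\cdot|g}$ of the states $\sigma_{U^n_{a'}}$ with $a'\equiv g\pmod L$.

**The expected error.** Fix $(a,b)$. Let $g=a\bmod L$, and let $K$ be the number of $a'\in[N_0]$ congruent to $a$ modulo $L$. Since $(1-\Lambda_{ab})\otimes(1-\Gamma_{a|g})\ge0$, the error on $(a,b)$ is at most
$$\big(1-\operatorname{Tr}\Lambda_{ab}\,\rho_{U_a^nX_{ab}^n}\big)+\big(1-\operatorname{Tr}\Gamma_{a|g}\,\mathcal N_C^{\otimes n}(\theta_{U_a^nX_{ab}^n})\big).$$
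Proposition 3 bounds the mean of the first term. In the second, $\Gamma_{a|g}$ depends only on the sequences $U^n_{a'}$, so averaging over $X^n_{ab}$ replaces Charlie's state by $\sigma_{U_a^n}$. Proposition 3 then applies again, to a codebook of size $K\times1$.

The expected error is therefore at most a sum of three terms $\frac1s\,m^sq^n$, with $m$ and $q$ as follows.

| $m$ | upper bound on $m$ | $q$ | associated information $I$ |
|---|---|---|---|
| $K-1$ | $4e^{n(R_0-c-\delta)}$ | $q_s(\sigma)$ | $I(U;C)$ |
| $N_1-1$ | $2e^{n(R_1-\delta)}$ | $q_s(\rho\mid U)$ | $I(X;B\mid U)$ |
| $(N_0-1)N_1$ | $6e^{n(R_0+R_1-\delta)}$ | $q_s(\rho)$ | $I(UX;B)$ |

The bounds on $m$ follow from $N_i-1\le2e^{n(R_i-\delta)}$, $N_1\le3e^{nR_1}$, $(K-1)L\le N_0-1$ and $L\ge e^{nc}/2$.

In each row, (1) gives $m\le6e^{n(I-\delta)}$, and (5) gives $q=1-sI+O(s^2)$. For the middle row, apply (5) given each value of $U$ and average. We can thus fix $s\in(0,\frac12]$, independent of $n$, such that $q\le e^{-s(I-\delta/2)}$ in all three rows. As $6^s<3$, the expected error on every pair is at most
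$$\eta_n=\frac9s\,e^{-ns\delta/2}.$$

**Maximal error.** We expurgate as in [4]. Fix a codebook whose average error is at most $\eta_n$. Among $2M-1$ nonnegative numbers, each of the $M$ smallest is at most twice the mean. Keep the $M_0$ indices $a$ with the smallest error averaged over $b$. For each of them, keep the $M_1$ indices $b$ with the smallest error. Every remaining pair has error at most $4\eta_n$.

Relabel the remaining messages, map discarded outcomes to arbitrary messages, and leave the conference message unchanged. The relabelling of $b$ may depend on $a$, because Bob decodes both. This gives an $(n,M_0,M_1)$ code with maximal error at most $4\eta_n\to0$.

Hence $\mathcal R(\mathcal N,c)\subseteq\mathcal C(\mathcal N,c)$. Apply this to $(\mathcal N^{\otimes k},kc)$, leaving fewer than $k$ channel uses idle, and take the closure. This proves "$\supseteq$" in (2).

## 5. Converse

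Take a code with error at most $\varepsilon$. Let $U$ and $X$ be its two messages, independent and uniform, and let $G$ be the conference message. Together with the codewords, $(U,X)$ is an ensemble for $\mathcal N^{\otimes n}$.

Put $r_i=\max\{0,(1-\varepsilon)\ln M_i-\ln2\}$. Fano's inequality and data processing give
$$r_0\le I(U;B^n),\qquad r_1\le I(X;B^nU)=I(X;B^n|U),$$
$$r_0\le I(U;C^nG)\le I(U;C^n)+nc .$$
The last step holds because $G$ is classical with at most $e^{nc}$ values, and Bob's measurement does not change the state of $UC^n$.

Adding the first two bounds gives $r_0+r_1\le I(UX;B^n)$. Thus $(r_0,r_1)\in\mathcal R(\mathcal N^{\otimes n},nc)$, and so is every smaller nonnegative pair. For an achievable pair, we can take
$$r_i/n\ge(1-\varepsilon)(R_i-\delta)-(\ln 2)/n .$$
Letting $n\to\infty$ and $\varepsilon,\delta\to0$ proves "$\subseteq$" in (2).

## 6. Hadamard channels

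By (2), it suffices to show that $\frac1k\mathcal R(\mathcal N^{\otimes k},kc)\subseteq\mathcal R(\mathcal N,c)$ and that $\mathcal R(\mathcal N,c)$ is closed.

**The inclusion.** We use Gallager's choice of auxiliary variable, as in [1, 4, 15]. Bob's output is the outcome $Y$ of a measurement on $A$. The regions depend only on the marginal channels, so we may assume that $C$ is prepared from $Y$ by $\mathcal P$.

Given an ensemble on $A^k$, let $J$ be uniform on $[k]$ and independent of everything else. Put $U'=(J,U,Y^{J-1})$. To the value $u'=(j,u,y^{j-1})$ and the letter $x$, assign the state of $A_j$ conditioned on $(u,x,y^{j-1})$. This defines an ensemble $(U',X)$ for one channel use, with outputs $Y_J$ and $C_J$. By the chain rule and data processing,
$$
\begin{aligned}
I(U;C^k)&\le\sum_jI(UC^{j-1};C_j)\le\sum_jI(UY^{j-1};C_j)\le k\,I(U';C_J),\\
I(X;Y^k|U)&=\sum_jI(X;Y_j|UY^{j-1})=k\,I(X;Y_J|U'),\\
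I(UX;Y^k)&\le\sum_jI(UXY^{j-1};Y_j)\le k\,I(U'X;Y_J).
\end{aligned}\tag{6}
$$
This proves the inclusion.

**Closedness.** In finite dimensions, the convex hull of a compact set is compact. Hence the sets
$$\mathcal K=\operatorname{conv}\big\{(\theta,H(\mathcal N_B\theta)):\theta\text{ a state on }A\big\},$$
$$\mathcal K'=\operatorname{conv}\big\{(\theta,h,H(\mathcal N_B\theta),H(\mathcal N_C\theta)):(\theta,h)\in\mathcal K\big\}$$
are compact. The first hull averages over $X$ and the second over $U$. So the points of $\mathcal K'$ are exactly the tuples
$$\big(\mathbb E\theta_{UX},\,H(B|UX),\,H(B|U),\,H(C|U)\big)$$
arising from ensembles. The three informations in (1) are continuous functions of this tuple, so their triples form a compact set. Therefore $\mathcal R(\mathcal N,c)$ is closed, and the theorem is proved. ∎

**Remark (the other meaning of "Hadamard").** Wang, Das and Wilde [15] use this name for isometries $\sum_y|y\rangle_B|\psi_y\rangle_C\langle\phi_y|_A$. The single-letter formula holds for these too, by their entropy argument.

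Let $Y$ be the result of measuring $B$ in the basis $\{|y\rangle\}$. Charlie's marginal is again prepared from $Y$, so the first line of (6) is unchanged. Refining $X$ by a spectral decomposition of the inputs decreases none of the bounds in (1). We may therefore take the inputs on $A^k$ to be pure, and likewise refine $(U',X)$ to a pure-state ensemble $(U',X')$. Pure inputs give the two outputs equal entropy, so
$$H(B^k|UX)=H(C^k|UX)\ge\sum_jH(C_j|UXY^{j-1})\ge kH(C_J|U'X')=kH(B_J|U'X').$$
Also $H(B^k|U)\le\sum_jH(B_j|UY^{j-1})=kH(B_J|U')$ and $H(B^k)\le kH(B_J)$. Subtracting gives $I(X;B^k|U)\le kI(X';B_J|U')$ and $I(UX;B^k)\le kI(U'X';B_J)$, which replace the last two lines of (6).
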